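\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\usepackage{typearea}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\IC}{{\bf C}}
\newcommand{\IQ}{{\bf Q}}
\newcommand{\IQbar}{\overline{\bf Q}}
\newcommand{\IZ}{{\bf Z}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\End}{{\rm End}}
\newcommand{\ssm}{\smallsetminus}

\begin{document}
\title{Six unlikely intersection problems and three small primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Habegger, Jones and Masser studied six problems on the parameter of a
Legendre elliptic curve, involving complex multiplication, torsion points
and roots of unity. We prove all five of their theorems by short arguments
at the primes $2$, $3$ and $5$, without archimedean estimates or machine
computation. In every problem we obtain the complete list of solutions.
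\end{abstract}

\maketitle

\section{Introduction}

Let $t\neq 0,1$ be a complex number and let $E_t$ be the Legendre curve
$$y^2=x(x-1)(x-t),$$
with invariant
\begin{equation}\label{eq:j}
j(E_t)=2^8\frac{(t^2-t+1)^3}{t^2(1-t)^2}.
\end{equation}
Habegger, Jones and Masser \cite{HJM} consider the following conditions,
each of which forces $t$ to be algebraic.
\begin{enumerate}
\item[1.] $E_t$ has complex multiplication (CM).
\item[2.] $E_{-t}$ has CM.
\item[3.] The point $P_t=(2,\sqrt{4-2t})$ of $E_t$ has finite order.
\item[4.] $t$ is a root of unity.
\end{enumerate}
Work of Andr\'e, of Pila, and of Masser and Zannier, surveyed in the
introduction of \cite{HJM}, shows that any two conditions leave only
finitely many $t$. The five theorems of \cite{HJM} make this effective for
all six pairs, as $\{2,4\}$ and $\{1,4\}$ differ only by a sign. Our
Theorems 1 to 5 contain the theorems with the same numbers in the arXiv
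version of \cite{HJM}. We compare the proofs pair by pair.

The pair $\{1,2\}$ has no solutions. The proof in \cite{HJM} follows the
effective approach to Andr\'e's theorem \cite{Andre} due to K\"uhne
\cite{Kuehne} and to Bilu, Masser and Zannier \cite{BMZ}. It requires a
numerical inversion of the modular function near $\infty$ and near $i$,
twelve subcases, a resultant with the modular polynomial of level $4$, and
a list of small discriminants. We replace all this by a lift of Frobenius
modulo $9$, followed by a reduction modulo $5$.

The pair $\{1,3\}$ is settled in \cite{HJM} by using supersingular primes
and Chebotarev's theorem to show that the order of $P_t$ divides $24$, and
then factoring division polynomials by computer. We use a $2$-adic
congruence for CM curves, Lemma \ref{lem:berwick}. It makes the abscissas
of two torsion points so close that they must be equal.

The pair $\{1,4\}$ is treated in \cite{HJM} with ring class fields, which
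show that the order of $t$ divides $240$, and a table of Frobenius traces.
Here it follows in a few lines from the same congruence and
Theorem \ref{thm:12}.

For the pair $\{2,3\}$ a comparison of heights in \cite{HJM} bounds the
order of $P_t$ by $10^{10^{19}}$ and the modulus of the discriminant by
$2\cdot10^{32}$. Our argument for $\{1,3\}$ is insensitive to the sign, and
shows that there are no solutions. This appears to be new.

For the pair $\{3,4\}$ the degree of $t$ is bounded in \cite{HJM} by
counting rational points. Stoll \cite[Section 4]{Stoll} then showed
$2$-adically that there are no solutions. His result comes out of our
treatment of $\{1,3\}$, and we claim no novelty for it. For the other pairs
we know of no proofs besides those of \cite{HJM}.

The tools have a long history. The map $\varphi$ of Lemma \ref{lem:lift} is
the Deligne--Tate lift of Frobenius studied by Dwork \cite{Dwork}, and the
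formula for it is a form of the classical cubic transformation. That
ordinary CM points are preperiodic for this lift is well known; see
Herrero, Menares and Rivera-Letelier \cite[Theorem 3.5]{HMR} for a precise
version. Working modulo $p^2$ in problems of unlikely intersections goes
back to Raynaud \cite{Raynaud}, and Frobenius lifts were applied to
canonical lifts in such problems by Moonen \cite{Moonen} and by Buium and
Poonen \cite{BP}. The $2$-adic study of $P_t$ is due to Stoll, whose results
contain our Lemma \ref{lem:stoll}; repeated doubling was used in this
context by Mavraki \cite{Mavraki}. Finally Lemma \ref{lem:berwick} is a
form of the congruence $j\equiv0 \pmod{2^{15}}$ for discriminants that are
$5$ modulo $8$, for which see Berwick \cite{Berwick} and Gross and Zagier
\cite{GZ}. We derive it from one of V\'elu's formulas \cite{Velu}. Whatever
we need from these sources is proved below.

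Apart from the usual formulas for the group law and for isogenies of degree
$2$, we assume the following textbook facts.
\begin{enumerate}
\item[(A)] The $j$-invariant of a CM curve is an algebraic integer. Up to
isomorphism, only finitely many complex elliptic curves have an
endomorphism ring containing a given imaginary quadratic order. Isogenous
curves have the same endomorphism algebra. The invariants $0,1728,8000$
belong to curves with CM fields $\IQ(\sqrt{-3}),\IQ(\sqrt{-1}),
\IQ(\sqrt{-2})$ respectively. See \cite[Sections 10--12]{Cox}.
\item[(B)] At a place of good reduction, endomorphisms reduce injectively
and compatibly with points. The endomorphism algebra of an ordinary
reduction is a quadratic field. A CM curve has supersingular reduction if
the residue characteristic does not split in its CM field. In
characteristics $3$ and $5$ the only supersingular invariant is $0$. See
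\cite[Chapters 9 and 13]{Lang} and \cite[Chapter V]{Silverman}.
\end{enumerate}
One case of the group law will be used often. On
$y^2=(x-e_1)(x-e_2)(x-e_3)$, adding the point $(e_1,0)$ acts on abscissas by
\begin{equation}\label{eq:translate}
x\longmapsto e_1+\frac{(e_1-e_2)(e_1-e_3)}{x-e_1}.
\end{equation}

When working at a prime $p$ we fix an embedding of $\IQbar$ in $\IC_p$. We
write $v$ for the valuation with $v(p)=1$ and $\fm$ for the maximal ideal of
its valuation ring. Congruences between numbers, and the words
\emph{integral} and \emph{unit}, refer to this ring. The coordinates of a
point $Q$ are $x_Q,y_Q$.

\section{CM for both $E_t$ and $E_{-t}$ $\{1,2\}$}

We begin with the two conditions on complex multiplication.

\begin{theorem}\label{thm:12}
If $t\in\IC\ssm\{0,1,-1\}$, then at most one of $E_t$ and $E_{-t}$ has
complex multiplication.
\end{theorem}

We work at $p=3$ until the last paragraph of the proof. Let $U$ be the set
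of $a\in\IQbar$ for which $a$, $a-1$ and $a+1$ are units, and put
$$r(a)=\frac{a-1}{a+1}.$$
Note that $r(-a)=1/r(a)$.

\begin{lemma}\label{lem:lift}
There is a map $\varphi:U\to U$ with the following properties for all
$a,a'\in U$.
\begin{enumerate}
\item[(i)] The ring $\End(E_a)$ embeds in $\End(E_{\varphi(a)})$.
\item[(ii)] We have $\varphi(a)\equiv a^3+3a^3r(a) \pmod 9$.
\item[(iii)] If $\varphi(a)=\varphi(a')$ and $a\neq a'$, then $(a'-a)^2/3$
is a unit congruent to $-a^2r(a)^2$ modulo $\fm$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the formula for the third division polynomial, the reciprocals $z$ of the
abscissas of the points of order $3$ on $E_T$ are the roots of
\begin{equation}\label{eq:three}
3-4(T+1)z+6Tz^2-T^2z^4=0.
\end{equation}
Let $\cR$ be the $3$-adic completion of $\IZ_3[T,1/(T+1)]$. Hensel's Lemma
gives a root $Z\in3\cR$, and then $4Z\equiv3/(T+1)$ modulo $9\cR$. We define
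\begin{equation}\label{eq:phi}
\varphi=T^3\left(\frac{1-Z}{1-TZ}\right)^4=T^3+3T^3r(T)+9\varepsilon,
\end{equation}
where $\varepsilon\in\cR$ because the fourth power is $1+4(T-1)Z$ modulo
$9\cR$. Every element of $\cR$ defines a function on $U$ with integral
values and integral difference quotients; this is clear for $T$ and
$1/(T+1)$, and it persists under sums, products and limits. So (ii) holds.
The number $\varphi(a)$ is algebraic and congruent to $a^3$ modulo $3$, so
it lies in $U$.

For (i), observe that at $T=a$ the reduction of (\ref{eq:three}) has a
simple root at $0$. So $Z(a)$ is the only root in $\fm$. The points of
$E_a[3]$ that reduce to the origin therefore form a group $C$ of order $3$,
whose non-zero points have abscissa $\xi=1/Z(a)$. By (B) every endomorphism
maps $C$ into itself, and so acts on $E_a/C$. It remains to identify this
quotient. By (\ref{eq:translate}) the function
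$$X(x)=x\left(\frac{x-a/\xi}{x-\xi}\right)^2$$
on $E_a$ has double poles along $C$, double zeros along $(0,0)+C$, and no
other zeros or poles. Thus it is the pull-back of an abscissa on $E_a/C$,
whose values at the points of order $2$ are $0,X(1),X(a)$. So $E_a/C$ has
Legendre parameter
$$\frac{X(a)}{X(1)}=a^3\left(\frac{\xi-1}{\xi-a}\right)^4=\varphi(a).$$

For (iii), put $\delta=a'-a$. Then
$\delta^3\equiv\varphi(a')-\varphi(a)=0 \pmod 3$, so $\delta\in\fm$. We
divide the equation $\varphi(a')-\varphi(a)=0$ by $3\delta$ and use
(\ref{eq:phi}). The term $T^3$ contributes $\delta^2/3+aa'$. The term
$3T^3r(T)$ contributes a difference quotient of $T^3r(T)$, which modulo
$\fm$ is the derivative $2a^3/(a+1)^2$. The term $9\varepsilon$ contributes
a multiple of $3$. Hence
$$-\frac{\delta^2}{3}\equiv a^2+\frac{2a^3}{(a+1)^2}
=a^2\,\frac{a^2+4a+1}{(a+1)^2}\equiv a^2r(a)^2 \pmod\fm,$$
as required.
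\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:12}]
Suppose both curves have CM. By (\ref{eq:j}) and (A), each of
$t,1-t,1+t$ is a root of a polynomial $2^8(Y^2-Y+1)^3-jY^2(1-Y)^2$ with $j$
an algebraic integer. Its leading and constant coefficients are $2^8$, so
these three numbers are units at every odd prime. In particular $\pm t\in U$.

Iterating $\varphi$, we put
$$(a_n,b_n)=(\varphi^n(t),\varphi^n(-t))\qquad(n\geq0).$$
By (i) and (A) this sequence takes only finitely many values.

From (ii) we get $b_n\equiv-a_n \pmod 3$ by induction. Thus
$b_n^3\equiv-a_n^3 \pmod 9$ and $r(b_n)\equiv1/r(a_n) \pmod 3$, and a second
use of (ii) gives
$$a_{n+1}+b_{n+1}\equiv3a_n^3\left(r(a_n)-\frac1{r(a_n)}\right)
=-\frac{12a_n^4}{a_n^2-1}\not\equiv0 \pmod 9.$$
So the sequence never returns to its starting point $(t,-t)$. The first
value to be repeated therefore has two different predecessors $(a,b)$ and
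$(a',b')$ in the sequence.

By symmetry we may suppose $a\neq a'$, so that $v(a'-a)=1/2$ by (iii). As
$b'-b\equiv-(a'-a) \pmod 3$, we also have $b\neq b'$, and
$(b'-b)^2/3\equiv(a'-a)^2/3 \pmod\fm$. Applying (iii) to both sides and
cancelling $a^2\equiv b^2$, we find
$$0\equiv r(a)^2-\frac1{r(a)^2}=-\frac{8a(a^2+1)}{(a^2-1)^2} \pmod\fm.$$
Hence $a^2\equiv b^2\equiv-1$, and (\ref{eq:j}) gives
$$j(E_a)\equiv j(E_b)\equiv128\equiv8000\not\equiv0 \pmod\fm.$$
So $E_a$ and $E_b$ have the same ordinary reduction as a curve with CM field
$\IQ(\sqrt{-2})$. By (B) this is their CM field, and by (i) it is also the
CM field of $E_t$ and $E_{-t}$.

Now we work at $p=5$, which is inert in $\IQ(\sqrt{-2})$. By (B) both
$j(E_t)$ and $j(E_{-t})$ reduce to $0$. So $t^2-t+1$ and $t^2+t+1$ both lie
in $\fm$. This is impossible, because their difference $2t$ is a unit.
\end{proof}

\section{CM for $E_t$ and torsion for $P_t$ $\{1,3\}$}
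\label{sec:13}

Next we combine the first and third conditions.

\begin{theorem}\label{thm:13}
Let $t\in\IC\ssm\{0,1\}$. Then $E_t$ has complex multiplication and $P_t$
has finite order if and only if
$$t=2\quad\text{or}\quad t^2-16t+16=0.$$
The order of $P_t$ is $2$ in the first case and $6$ in the second.
\end{theorem}

From now on we work at $p=2$. The first two lemmas concern torsion points.

\begin{lemma}\label{lem:torsion}
Let $y^2=f(x)$ be an elliptic curve, where $f$ is a monic cubic with
integral coefficients. Let $Q,R$ be non-zero torsion points.
\begin{enumerate}
\item[(i)] The abscissa $x_Q$ is integral.
\item[(ii)] If $x_Q\neq x_R$, then $v(x_Q-x_R)\leq v(2y_Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The duplication formula has the shape $x_{2Q}=g(x_Q)/(4f(x_Q))$ for a monic
quartic $g$ with integral coefficients. If $v(x_Q)<0$, then
$v(x_{2Q})=v(x_Q)-2$. Repeating this shows that $Q,2Q,4Q,\ldots$ are all
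different, and (i) follows.

For (ii), consider the two lines joining $Q$ to $R$ and to $-R$. The squares
of their slopes are $x_Q+x_R+x_{Q\pm R}+c$, where $c$ is the coefficient of
$x^2$ in $f$. By (i) both slopes are integral. So is their sum, which is
$2y_Q/(x_Q-x_R)$.
\end{proof}

\begin{lemma}[Stoll]\label{lem:stoll}
If $t\in\IQbar\ssm\{0,1,2\}$ and $P_t$ has finite order, then $v(t)=2$.
\end{lemma}

\begin{proof}
Every non-zero torsion point of $E_t$ has abscissa of valuation at least
$m=\min\{0,v(t)\}$. This is Lemma \ref{lem:torsion}(i), applied to $E_t$ if
$v(t)\geq0$, and otherwise to the isomorphic curve $E_{1/t}$ with abscissa
$x/t$. Duplication gives
\begin{equation}\label{eq:double}
x_{2P_t}=1+u,\qquad u=\frac{t^2}{8(2-t)}.
\end{equation}
If $v(t)\leq1$, then $v(u)\leq v(t)-3<m$, a contradiction. So $v(t)>1$ and
$v(u)=2v(t)-4$. By (\ref{eq:translate}) the point $2P_t+(1,0)$ has abscissa
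$1+(1-t)/u$. Thus both $u$ and $1/u$ are integral, and $v(t)=2$.
\end{proof}

The next lemma is the restriction imposed by complex multiplication.

\begin{lemma}\label{lem:berwick}
Let $a,b\in\IQbar$ be units. If the curve $y^2=x(x^2+ax+b)$ has complex
multiplication, then $v(a^2-3b)\geq7/3$.
\end{lemma}

\begin{proof}
Translating $x$ by $a/3$ gives a model $y^2=x^3+Ax+B$ with integral
coefficients and $A=b-a^2/3$. The roots $e_1,e_2,e_3$ of the cubic are
distinct modulo $\fm$. So $e_1=-e_2-e_3\equiv e_2-e_3 \pmod 2$ is a unit,
and likewise $e_2$ and $e_3$.

Let $\Lambda\subset\IC$ be the lattice for which the curve is parametrized
by $(\wp,\wp'/2)$, and let $\cO$ be its ring of multipliers. Then
$$\wp''(z)=6\wp(z)^2+2A=\sum_{\omega\in\Lambda}\frac6{(z+\omega)^4}
=\frac6{z^4}-\frac{2A}5+O(z^2).$$
For non-zero $\alpha\in\cO$ with kernel $G=\alpha^{-1}\Lambda/\Lambda$, the
series shows that $\alpha^4\wp''(\alpha z)=\sum_{w\in G}\wp''(z+w)$.
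Comparing constant terms, we obtain V\'elu's formula
\begin{equation}\label{eq:velu}
(1-\alpha^4)A=5\sum_{Q\in G\ssm\{0\}}(3x_Q^2+A).
\end{equation}
All the $x_Q$ here are integral by Lemma \ref{lem:torsion}(i).

We claim that every $\alpha\in\cO\ssm2\cO$ is a unit at $v$. If not, then
$\#G=\alpha\overline\alpha$ is even. So $G$ contains a point $(e_i,0)$ of
order $2$, and only one because $\alpha\notin2\cO$. The remaining terms of
(\ref{eq:velu}) occur in equal pairs, from $Q$ and $-Q$. So
(\ref{eq:velu}) reads $A\equiv e_i^2+A \pmod\fm$, which is false as $e_i$ is
a unit.

Now choose $\alpha$ with $\cO=\IZ[\alpha]$. By the claim
$\alpha,\overline\alpha$ and $1-\alpha$ are units. In particular
$\#G=2n+1$ is odd, and (\ref{eq:velu}) becomes
$$(1-\alpha^4-10n)A=30\sum x_Q^2,$$
with one term for each of the $n$ pairs $\pm Q$. The coefficient of $A$ is
congruent to $(1-\alpha)^4$ modulo $2$, so it is a unit. We may assume
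$A\neq0$. Then some $x_Q$ is non-zero, and if we pick $Q\in G\ssm\{0\}$ with
$\mu=v(x_Q)$ minimal we get
$$v(A)\geq1+2\mu.$$
The point $2Q$ also lies in $G\ssm\{0\}$, and the duplication formula says
$$(x_Q^2-A)^2=8Bx_Q+4y_Q^2x_{2Q}.$$
The left side has valuation $4\mu$ and the right side has valuation at least
$2+\mu$. Hence $\mu\geq2/3$ and $v(A)\geq7/3$.
\end{proof}

We now put the two kinds of information together, allowing either sign with
a view to Section \ref{sec:23}.

\begin{lemma}\label{lem:both}
Let $t\in\IQbar\ssm\{0,1,2\}$. Suppose that $P_t$ has finite order and that
$E_t$ or $E_{-t}$ has complex multiplication. Then $t^2-16t+16=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:stoll} we have $t=4s$ for a unit $s$. Replacing $x$ by
$x+1$ turns $E_t$ into $y^2=x(x^2+(2-t)x+1-t)$. The usual isogeny of degree
$2$ \cite[Example III.4.5]{Silverman} leads to $y^2=x(x^2+(2t-4)x+t^2)$, or
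after scaling to
\begin{equation}\label{eq:isog}
y^2=x(x^2+(2s-1)x+s^2).
\end{equation}
For this curve the quantity $a^2-3b$ of Lemma \ref{lem:berwick} is
$s^2-4s+1$. Starting from $E_{-t}$ we get $s^2+4s+1$ instead. The two differ
by $8s$, of valuation $3$, so in either case
$$v(s^2-4s+1)\geq7/3.$$

By (\ref{eq:translate}) the torsion point $Q=P_t+(t,0)$ of $E_t$ has
$x_Q=t/(2-t)$. The numbers $x_Q,x_Q-1,x_Q-t$ have valuations $1,0,1$, and so
$v(2y_Q)=2$. But (\ref{eq:double}) gives
\begin{equation}\label{eq:difference}
x_{2P_t}-x_Q=\frac{t^2-16t+16}{8(2-t)}=\frac{s^2-4s+1}{1-2s},
\end{equation}
which has valuation greater than $2$. By Lemma \ref{lem:torsion}(ii) it
vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:13}]
Lemma \ref{lem:both} excludes all values other than those listed. If $t=2$,
then $j(E_t)=1728$ and $P_t=(2,0)$ has order $2$. Suppose $t^2-16t+16=0$.
Then the curve (\ref{eq:isog}) with $s=t/4$ has $a^2-3b=0$, so its invariant
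is $0$ and the isogenous curve $E_t$ has CM. By (\ref{eq:difference}) we
have $2P_t=\pm(P_t+(t,0))$. As $P_t$ is not of order $2$, the sign is minus.
So $3P_t=(t,0)$ and $P_t$ has order $6$.
\end{proof}

\section{CM for $E_t$ at a root of unity $\{1,4\}$}

For the first and fourth conditions the answer is as follows.

\begin{theorem}\label{thm:14}
Let $t\neq1$ be a root of unity. Then $E_t$ has complex multiplication if
and only if $t=-1$ or $t=e^{\pm\pi i/3}$.
\end{theorem}

\begin{proof}
The listed values give the invariants $1728$ and $0$. Conversely, suppose
that $E_t$ has CM and that $t$ has order $m>2$. If $4\mid m$, then $-t$ is
conjugate to $t$ over $\IQ$, so $E_{-t}$ has CM too. This contradicts
Theorem \ref{thm:12}. Thus $m$ is not a power of $2$.

Recall that for a root of unity $\zeta\neq1$ we have $v(1-\zeta)=2^{1-k}$ if
$\zeta$ has order $2^k$, and $v(1-\zeta)=0$ otherwise. So $1+t$ is a unit.
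Lemma \ref{lem:berwick} with $a=-(1+t)$ and $b=t$ now gives
$$v(t-e^{\pi i/3})+v(t-e^{-\pi i/3})=v(t^2-t+1)\geq7/3.$$
The difference of two distinct roots of unity has valuation at most $1$, so
$t=e^{\pm\pi i/3}$.
\end{proof}

Changing the sign of $t$ settles $\{2,4\}$: the roots of unity $t\neq\pm1$
for which $E_{-t}$ has CM are $e^{\pm2\pi i/3}$.

\section{CM for $E_{-t}$ and torsion for $P_t$ $\{2,3\}$}
\label{sec:23}

The second and third conditions turn out to be incompatible. In particular
the bounds of \cite[Theorem 4]{HJM} hold.

\begin{theorem}\label{thm:23}
If $t\in\IC\ssm\{0,1,-1\}$ and $E_{-t}$ has complex multiplication, then
$P_t$ has infinite order on $E_t$.
\end{theorem}

\begin{proof}
Otherwise $t=2$ or $t^2-16t+16=0$ by Lemma \ref{lem:both}. Then $E_t$ has CM
by Theorem \ref{thm:13}, contrary to Theorem \ref{thm:12}.
\end{proof}

\section{Torsion for $P_t$ at a root of unity $\{3,4\}$}

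We end with Stoll's answer for the last pair. It shows that any constant
will do in \cite[Theorem 5]{HJM}.

\begin{theorem}[Stoll]\label{thm:34}
If $t\neq1$ is a root of unity, then $P_t$ has infinite order on $E_t$.
\end{theorem}

\begin{proof}
We have $v(t)=0$, so this follows from Lemma \ref{lem:stoll}.
\end{proof}

\end{document}
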